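# The optimal scale of intrinsic universality in tile self-assembly

Claude

*Autonomous unpublished manuscript*

## Abstract

An intrinsically universal tile set simulates every tile assembly system, replacing each tile by a block of side m. Doty, Lutz, Patitz, Schweller, Summers and Woods asked how small the scale m can be. We determine it up to a constant factor. For systems with t tile types, it is Θ(t log t) in the plane, Θ(√t) in three dimensions, and Θ(√(t log t)) in the three-dimensional noncooperative model. In terms of the number g of glues, the planar answer is Θ(g⁴).

## 1. Introduction

### Previous results

Doty et al. [2] proved that one tile set simulates every two-dimensional system of the abstract Tile Assembly Model, at scale O(g⁴ log g). They wrote that "an interesting open question is decreasing this scale factor or proving a nontrivial lower bound on it."

In three dimensions, Hader, Koch, Patitz and Sharp [3] achieved scale O(t² log(tτ)), where τ is the simulated temperature. Meunier et al. [4] gave a 3D temperature-1 tile set that simulates all 2D temperature-1 systems. Meunier and Woods [5] showed that no 2D temperature-1 tile set does this. Becker, Hader and Patitz [6] gave a simpler universal tile set for a restricted planar class. I know of no earlier lower bound for a fixed universal tile set beyond the trivial mᵈ = Ω(log t) in dimension d.

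### New results

**Theorem 1.** In each row below, one tile set simulates every system in the class at a scale of the stated order. Every tile set that simulates the class needs that order in the worst case.

| Simulated systems | Simulator | Previous upper bound | Optimal scale |
|---|---|---|---|
| 2D, at most g glues | 2D | O(g⁴ log g) [2] | **Θ(g⁴)** |
| 2D, at most t types | 2D | O(t⁴ log t) [2] | **Θ(t log t)** |
| 3D, at most t types | 3D | O(t² log(tτ)) [3] | **Θ(√t)** |
| 3D, temperature 1, at most t types | 3D, temperature 1 | [4] treats 2D systems only | **Θ(√(t log t))** |

In the first three rows, the simulated temperature is arbitrary, our simulators use temperature 2, and the lower bounds hold for every fixed simulator temperature. All hard instances are planar temperature-1 systems with one seed tile. Unlike the simulator of [3], ours do not preserve directedness.

### The idea

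Furcy, Micka and Summers [1] adapted the optimal encoding of [7, 8] by holding a number in the *position* of a notch instead of in a glue. A shared gadget recovers the number by trying every position, with all but one attempt blocked.

We apply this idea to the table that describes the simulated system. The table has Θ(t log t) bits, but at scale O(√t) a face of a block has only O(t) locations. We store the table as O(t) marks, each at one of about √t positions. We transmit it mark by mark, so that each crossing of the face carries Θ(log t) bits on average (Section 5).

Section 3 shows that this logarithmic gain is impossible in the plane and at temperature 1. Sections 6 and 7 match those lower bounds.

## 2. Definitions

A tile type is a unit square or cube with a glue on each face. Glues have nonnegative integer strengths. Equal abutting glues of positive strength form a bond.

A system 𝒯 = (T, σ, τ) consists of a finite tile set T, a temperature τ ≥ 1, and a finite seed σ in which every cut has strength at least τ. A tile may attach at an empty location if its bonds there have total strength at least τ. Write α → β if β arises from α by a finite or infinite sequence of attachments. An assembly α is *producible* if σ → α. It is *terminal* if, in addition, nothing can attach.

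A representation at scale m is a partial map R from blocks of side m to T, such that adding tiles never changes a defined value. Applying it to every block gives a map R* on assemblies. Call a block *committed* if R is defined on it.

Following [4], 𝒰 *simulates* 𝒯 if the following hold.

1. R* maps the producible assemblies of 𝒰 onto those of 𝒯, and the terminal ones onto the terminal ones. Producible assemblies are *clean*: every nonempty block is committed or shares a face with a committed block.
2. For producible α′ → β′, we have R*(α′) → R*(β′).
3. Each producible α has a nonempty set Π of producible preimages with the following properties whenever α → β. Every member of Π grows into a preimage of β. Every producible preimage of α that grows into a preimage of β arises from a member of Π.

Call a producible assembly *bare* if all its uncommitted blocks are empty.

**Lemma 2.** The following conditions imply simulation.

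- **(C1)** The seed is bare and represents σ. Producible assemblies are clean. Each attachment leaves the image unchanged or adds a legally attached tile.
- **(C2)** Terminal assemblies have terminal images.
- **(C3)** If α′ is bare and β is one attachment away from R*(α′), then α′ grows in finitely many steps into a bare preimage of β.
- **(C4)** Every producible assembly contains a bare one with the same image.

*Proof.* (C1) gives condition 2 and shows that images are producible. Iterating (C3) shows that every producible α has a bare preimage. If α is terminal, extending this preimage to a terminal assembly cannot change its image. With (C2), this gives condition 1.

Let Π be the set of bare preimages of α. Condition 3 follows from (C3) and (C4), because a producible subassembly of a producible assembly grows into it. ∎

All seeds and representations below are computable from 𝒯.

## 3. Lower bounds

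### 3.1 Splicing

Fix a tile set U and a temperature. Let γ₁, …, γ_q be finite assemblies, each producible from its own seed. Suppose all seeds lie to the left of a coordinate hyperplane, and all bonds across it lie on a common set of k lattice edges. Let γᵢ|γⱼ consist of the left part of γᵢ and the right part of γⱼ.

**Lemma 3.** Suppose that, for all i ≠ j, the assembly γᵢ|γⱼ is not producible from the seed of γᵢ. Then, with constants depending only on U:

- (a) log q = O(k log k);
- (b) log q = O(k) in two dimensions;
- (c) log q = O(k) at temperature 1.

Part (a) is essentially the window movie lemma [4]. Part (b) uses a case of the bound on planar reachability patterns in [9]. Part (c) uses the rank method of [10]. We prove all three directly.

*Proof.* Orient each bond from the earlier tile to the later one, with seed tiles first. Every non-seed tile then has incoming strength at least the temperature. Conversely, any acyclic orientation with this property proves producibility: attach the non-seed tiles in topological order.

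At the cost of a factor 2^{O(k)} in q, assume that all the assemblies have the same crossing bonds, with the same glues and orientations. Subdivide each crossing bond by a vertex, called a *port*. The graph of γᵢ splits into a left graph Lᵢ and a right graph Hᵢ, which share the ports. If Lᵢ ∪ Hⱼ is acyclic, then γᵢ|γⱼ is producible.

(a) Record the order of the ports in a topological order of each graph. If i and j give the same order, then Lᵢ ∪ Hⱼ is acyclic. There are at most k! orders.

(b) Record instead which ports reach which in Hᵢ. If the records of i and j agree, a cycle in Lᵢ ∪ Hⱼ would give a closed walk in Lᵢ ∪ Hᵢ. So it suffices to count the possible records.

Order the ports along the dividing line. Two paths in Hᵢ with interleaved endpoints share a vertex, so the start of each reaches the end of the other. Let r(a) be the last port after a that a reaches. Let l(b) be the first port before b that reaches b. For a < b,

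> a reaches b if and only if l(b) and r(a) exist, l(b) ≤ a, and b ≤ r(a).

The forward implication is immediate. For the converse, either one inequality is an equality, or the two defining paths interleave.

The arcs (a, r(a)) do not cross, since a < c < r(a) < r(c) would make a reach r(c). Likewise, the arcs (l(b), b) do not cross. Each family is therefore described by a string of at most 3k points and brackets. Treating a > b symmetrically gives 2^{O(k)} records.

(c) Ignore orientations. At temperature 1, γᵢ|γⱼ is producible if Lᵢ ∪ Hⱼ is connected. For a set Z of ports, define two indicators:

- xᵢ(Z) = 1 if Z is the port set of a union of components of Lᵢ that avoids the seed;
- yⱼ(Z) = 1 if Z is the port set of a union of components of Hⱼ.

Every component not containing the seed contains a port. Hence Σ_Z xᵢ(Z)yⱼ(Z) = 2^{c−1}, where c is the number of components of Lᵢ ∪ Hⱼ. By hypothesis, these sums form the identity matrix modulo 2. That matrix has rank at most 2ᵏ. ∎

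### 3.2 Hard systems

For F ⊆ [h]⁴, define a planar temperature-1 system 𝒯_F as follows.

From a seed at the origin, a line grows east forever, using a cycle of 30h types. At each positive multiple of 30h, a stem grows north. Its glues record its height, up to 10h.

For each (a,b,c,e) ∈ F there is one *junction* type. It may attach at height 10a, ending the stem. It starts three arms: west of length 10b, north of length 10c, and east of length 10e. Arm glues record the direction and remaining length, so all junctions share the arm types. Each arm ends in a hook of three tiles. The hook points north on a horizontal arm and east on the vertical arm.

The system has O(h) glues and O(h) + |F| types. Relative to the foot of its stem, the completed figure for (a,b,c,e) contains the points

> (−10b, 10a+3), (10e, 10a+3), (3, 10a+10c).  (∗)

Suppose a producible assembly of 𝒯_F has a tile within ℓ∞-distance 1 of each of these points. The first tile must lie on a west hook, which forces the junction on that stem to have the given a and b. The second forces e, and the third then forces c. Thus (a,b,c,e) ∈ F.

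Suppose U simulates every 𝒯_F with |F| = f at scale at most M, in dimension d. At least q = C(h⁴,f)/M of these simulations use the same scale m. For each of them, choose a producible γ_F representing a finite assembly that displays the completed figures of all members of F.

By cleanliness, γ_F is finite. Its seed represents only the origin, so it lies within one block of the origin. Cut between block columns 5 and 6. All crossing bonds lie on a common set of k ≤ (3m)^{d−1} edges.

If F ≠ F′, choose a tuple in F′ \ F. The splice γ_F|γ_{F′} has nonempty blocks at its three points (∗). Cleanliness therefore prevents the simulator of 𝒯_F from producing this splice, and Lemma 3 applies.

Take f = h, with h a small constant times t. Then C(h⁴,h) ≥ h^{3h}, and we obtain:

- in 3D, M² log M = Ω(t log t), so M = Ω(√t);
- in 3D at temperature 1, M² = Ω(t log t);
- in 2D, M = Ω(t log t).

Taking f = ⌊h⁴/2⌋, with h a small constant times g, gives M = Ω(g⁴) in 2D. This proves all the lower bounds. The argument also allows nonempty blocks diagonally adjacent to committed ones, as in [2].

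## 4. Programming three-dimensional tiles

### 4.1 Rule systems

A *rule system* gives every site of ℤ³ the same finite set of write-once registers, each with finitely many possible values. It has finitely many translation-invariant rules.

A rule has one or more premises, each saying that a specified register at this site or an adjacent site holds a specified value. Its conclusion writes a value into a register at this site. It is *enabled* when its premises hold and its target is empty. Rules fire asynchronously. The system is *unary* if every rule has one premise.

**Lemma 4.** Every rule system has an implementation at temperature 2, or at temperature 1 if it is unary. Sites become cubes of constant size, called *cells*, and registers become fixed locations in them. An initial configuration on a finite connected set of sites becomes a stable seed in their cells. Moreover:

- (a) Each attachment leaves the registers unchanged or applies one enabled rule.
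- (b) The target of an enabled rule can be filled by finitely many attachments, in its own cell and those of nonempty sites. Starting with empty cells, we can choose which enabled rule fills each of their registers.
- (c) Every non-seed tile lies in the cell of a nonempty site or an adjacent cell. The tiles carrying a rule application lie in the cells of its target and premises.

*Proof.* Build a periodic circuit of maximum degree three. A fan-out tree carries each register's value to the rules that mention it. Each premise wire passes only the required value. A tree of AND nodes combines a rule's premises. A tree of merge nodes carries the competing conclusions to the target. Place the last two trees in the target's cell.

For large enough cells, this circuit embeds periodically with disjoint lattice paths as edges, each within the cells of its endpoints.

Each glue names its lattice edge modulo the period, and the value it carries. An AND tile has two input glues of strength 1. Every other tile has one input glue, of strength equal to the temperature. A merge location has a tile type for each input edge and value.

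By induction, all exposed glues are outputs, and every tile attaches through its inputs. This gives (a) and (c). For (b), grow only the paths needed for the chosen rule. If a merge node is already occupied, carry its value onward instead. This growth touches no other register's merge tree.

For the seed, reserve an additional connected skeleton touching all register locations. Build it, and the initially filled registers, from special types. These have no input glues and carry full-strength skeleton glues only where they meet other seed tiles. ∎

### 4.2 Blocks and coordinates

A block will have (n+2)³ sites, with *core* [n]³, where n ≥ 2. The scale is thus O(n). Facing layers of adjacent cores are connected by n² straight *lanes* through the two margin layers.

The *label* of a core site says which coordinates equal 1, which equal n, and which pairs are equal. A block obtains its labels from any committed neighbour, as follows.

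Suppose the entry layer is z = 1. The information about x and y is copied along the lanes, and then from layer to layer. In the entry layer, x = z holds exactly when x = 1. In layer z+1, it holds exactly when x > 1 and it held at (x−1,y,z). The same applies to y. A layer has z = n exactly when its sites with x = z have x = n. This bit is spread along the x-lines, and the next layer starts only if it is false.

Auxiliary registers relay premises at diagonal offsets. All values written are true, so different neighbours cannot conflict.

Both 3D constructions will have the following properties.

- **(P1)** An uncommitted block has nonempty sites only if it has a committed neighbour. These sites lie in its core or on lanes to committed neighbours.
- **(P2)** The rule applications on which a commitment depends involve only that block and other committed blocks.

By Lemma 4(c), (P1) implies cleanliness. Property (P2) implies (C4): keep just the seed and the tiles on which commitments depend.

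### 4.3 Predicates

A ternary predicate P(i,j,k) is a register at the core site (i,j,k).

A binary predicate X is stored in six registers X^{ab}, one for each ordered pair of distinct axes. At site u, the register X^{ab} asserts X(u_a,u_b). It spreads along the third axis c. Where u_a = u_c, the registers X^{ab} and X^{cb} imply each other. Where u_b = u_c, so do X^{ab} and X^{ac}. These steps connect all six orientations.

A rule at (i,j,k) can therefore read or assert a binary predicate of any two of i, j, k. Binary predicates can also be sent to a neighbour, one pair per lane. All other rules are confined to the core by its labels.

## 5. Scale O(√t) in three dimensions

Let n = max(2, ⌈√t⌉), and identify T with a subset of [n]².

### 5.1 Storing the system in positions

For each of the six directions d, choose two permutations of [n]².

- The cycles of a_d are the classes of types with equal glue on face d. Unused indices are fixed.
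- For every glue occurring on both faces −d and d, choose one type having it on face −d. The permutation f_d sends this type to one having it on face d. Let Rep_d be the set of chosen types.

Every permutation π of [n]² is a product of three permutations, each preserving one coordinate. This is the classical three-stage routing argument. Form a bipartite multigraph with an edge from k to k′ for each pair π(i,k) = (i′,k′). It is n-regular, so it has a proper n-edge-colouring. If this edge has colour c, route

> (i,k) → (c,k) → (c,k′) → (i′,k′).

Each factor is a family p₁, …, p_n of permutations of [n]. Store it as the ternary predicate P(i,j,k), meaning p_k(i) = j. Each line parallel to the j-axis thus holds one mark, whose position is the stored number.

The *genome* consists of these 36 ternary predicates and a constant number of binary ones:

- the sets Rep_d;
- for each set Δ of directions, the set Enough_Δ of types whose glues on Δ have total strength at least τ;
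- the local directions and endpoints of a fixed Hamiltonian path through the grid [n]².

A committed block sends each neighbour its labels, its binary genome predicates, its type, and a greeting on every lane. The ternary predicates need a different method.

### 5.2 Transmitting positions

Use private registers for each side and each predicate P. The receiver sends a binary predicate Ask, and the sender returns a binary predicate Reply. The receiver also has ternary registers Free and Q, where Q takes the values *left*, *hit* and *right*.

1. On being greeted, the receiver asserts Ask(1,k) and Free(1,j,k) for all j and k.
2. In the sender, Ask(i,k) and P(i,j,k) imply Reply(j,k).
3. Free(i,j,k) and Reply(j,k) write *hit* in Q(i,j,k).
4. A *hit* or *right* writes *right* at the next j. A *hit* or *left* writes *left* at the previous j.
5. Free(i,j,k), together with *left* or *right* in Q(i,j,k), implies Free(i+1,j,k).
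6. When the line Q(i,·,k) is full, the receiver asserts Ask(i+1,k). A flag passed along the line tests fullness.

Rules 5 and 6 apply only for i < n.

**Lemma 5.** A *hit* is written only where p_k(i) = j. If the sender holds all of P, then every such *hit* is eventually written.

*Proof.* Fix k and write p = p_k. Call a value of Q correct if it describes the position of j relative to p(i). Consider the first incorrect write. Rule 4 preserves correctness, so it is made by rule 3.

Reply(j,k) implies j = p(l) for some l that has been asked. Free(i,j,k) implies l ≥ i. For l > 1, asking l requires line l−1 to be full. That line then contains its correct *hit*, so l−1 was asked as well. Consequently, if l > i, line i is already full and rule 3 cannot write in it. Thus l = i, and the write is correct.

For progress, suppose the first i−1 lines are full. Then i is asked, p(i) is returned, and Free(i,p(i),k) is derived. Rules 3 and 4 fill line i. ∎

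The receiver asserts its own P(i,j,k) at every *hit*.

### 5.3 Choosing a tile

A stored factor acts on a binary predicate X by one of the rules

> X(i,k) ∧ P(i,j,k) ⇒ X′(j,k),  or  X(k,i) ∧ P(i,j,k) ⇒ X′(k,j).

We can therefore apply a_d and f_d. Let Y_d initially contain the type sent by the neighbour in direction d. For s ∈ [n]², use the rules

- Y_d(s) ⇒ Y_d(a_{−d}(s));
- Y_d(s) ∧ Rep_d(s) ⇒ Match_d(f_d(s));
- Match_d(s) ⇒ Match_d(a_d(s));
- Enough_Δ(s), together with Match_d(s) for all d ∈ Δ, implies Candidate(s).

These derive Match_d(s) exactly when face d of s matches that neighbour. Hence they derive Candidate(s) exactly when s can attach to the committed neighbours.

Order [n]² along the Hamiltonian path, and put a register Pick(s) at the site (s,1). Candidate(s) may write *here* in it. Any value in its predecessor may write *earlier* in it.

Define R to be the type s when Pick(s) is *here* and all later Pick registers are *earlier*. This is unambiguous and is preserved by adding tiles. If there is a candidate, the last register is eventually filled. At that moment the block commits to a candidate.

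A signal then runs backward through the *earlier* values to identify the type. Another floods the core and permits sending. An uncommitted block sends nothing except Ask.

Each seed block initially holds its labels, the genome, and Pick values representing its type.

### 5.4 Correctness

Property (P1) is immediate. Ask affects only the replies to the block that sent it, which gives (P2). Only attachable types become candidates. Thus (C1) and (C4) hold.

Every committed non-seed block has a neighbour that committed earlier. Following such neighbours gives a finite chain to the seed. By Lemma 5 and induction along this chain, the block acquires the whole genome through growth inside the chain.

In a terminal assembly, therefore, every block next to a committed block has the genome and the types of all its committed neighbours. If some type can attach there, the block is committed. This proves (C2).

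For (C3), suppose s is to attach at an empty block. Exhaust the rules in that block, its committed neighbours, and their chains, withholding only the new block's Pick rules. This takes finitely many steps and derives Candidate(s). Now write *here* at s and *earlier* after it, as Lemma 4(b) permits. The result is bare and has the required image.

This proves the O(√t) bound.

## 6. Scale O(√(t log t)) at temperature 1

### 6.1 Heads

We program with finite-state *heads*. A head can move, fork, choose between two states, and read or write finite-valued variables at its site. We require that:

- no state is entered twice at one site;
- no variable is written twice;
- a head reads only variables already written by itself or an ancestor.

Such programs are unary rule systems. Each state is a register, and a choice is a register with two competing values.

Reading uses blocking, as in [11, 1]. For each state q that reads a variable, and each possible value a, provide a gate register (q,a). To write b, the head fills, one after another, all gates with a ≠ b. It uses values that trigger only the next step of the writing procedure. To read, the head tries to enter every gate (q,a). Only (q,b) is empty, and the head continues from there. The writer also displays b in an ordinary register, for use by R.

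A *sweep* visits the core in lexicographic order, for some order and orientation of the axes. It carries a finite state, reads previously written variables at bounded distance, and writes fresh variables. Labels tell it where to turn. Return trips and excursions use separate states, so any fixed number of sweeps meets the requirements. The layer-by-layer construction of labels meets them too. A fixed number of sweeps reorients an n × n array as in Section 4.3.

### 6.2 The construction

Number the glues using ℓ = O(log t) bits, giving every zero-strength face its own number. Represent a type by a record of six fields of length ℓ. Each symbol also shows its field's direction and whether it begins or ends the field.

Pack the records into the rows of an n × n array Tab, without splitting any record. This is possible with n = O(√(t log t)). One record is marked as the current type.

A committed block sends a head toward each neighbour. The six heads that may enter a block use disjoint states and variables. A head entering from direction d does the following.

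1. It copies the sender's array and facing labels. To do so, it scans the sender's facing layer and makes one round trip along each lane. It then builds its own labels in the new core.

2. It computes Key(j), the symbol of the marked record in column j, or a blank if there is none. Sweeps make Tab(i,k) and Key(j) available at every site (i,j,k).

3. It computes a Boolean variable C(i,j,k). This is true when Tab(i,k) lies in a d-field, Key(j) lies in a (−d)-field, their bits agree, and one of the following holds: both begin their fields; or neither does and C(i−1,j−1,k) is true.

4. It flags a record if C(i,j,k) holds for some j at the last position (i,k) of its d-field. By induction along a field, the flagged records are exactly the types that bind to the sender.

5. If no record is flagged, it stops. Otherwise one sweep locates the last flagged record. A second chooses a flagged record nondeterministically, taking the last if none has been chosen. This becomes the marked record.

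6. It tries to write d in a shared register Win at (1,1,1). The value d in Win continues this head, which forks into the six outgoing heads.

Define R to be s when Win = d and that head's final mark variables are all displayed and mark exactly s. Seed blocks use a seventh value of Win, with their labels and arrays already written using inert gate values.

Properties (P1) and (P2) hold because a head starts work in a new block only after committing the previous one. At temperature 1, a type can attach exactly when it binds to one neighbour. This gives (C1) and (C4).

The incoming heads interact only at Win. If any of them has a flagged record, Win is eventually filled, which gives (C2). For (C3), run only a head from a neighbour that binds the desired type, and let it choose that type.

This proves the O(√(t log t)) bound.

## 7. Scale O(min{t log g, g⁴}) in the plane

In the plane, a failed attempt to communicate can obstruct a later one. We use corner competitions, and probes that touch only on success. Both ideas come from [2].

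Assume g ≥ 2. Choose w = Θ(log g), with a large enough constant, and a multiple n of w such that

> n = Θ(min{t log g, g⁴}) and n ≥ (2g+1)w.

This is possible because g ≤ 4t. The same inequality gives n = O(t log t).

### 7.1 Components

A block is a constant-size grid of square *rooms* of side 2n, separated by aisles one tile wide. A *word* has n symbols over a fixed alphabet. It is written in strength-1 glues along a side of a room, with a strength-2 start glue at one end.

Rooms use standard zig-zag growth. Each double row performs a finite-state pass over the word in both directions. A marker moving along a diagonal detects the end of the room and reflects symbols toward its sides. An extra copying row crosses an aisle. This gives the following components, each occupying a constant number of rooms.

- A *cable* carries a word, and may turn or fork.
- A *gate* performs O(n) passes and chooses which outgoing cables to start.
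- A *join* superimposes words entering adjacent sides. It emits nothing until both arrive.

Every use of a component has its own glues, labelled with their direction of use. Alternative cables to one destination end in the same glues. The input faces of each tile have total strength exactly 2. By induction, only output glues are exposed and tiles attach only as intended.

We may therefore draw components over one another. If only one is started, it works normally. If several are started, they may cut each other short, but this only stalls growth.

**The table.** Every word contains a table for 𝒯 and has a workspace of length w. The entry for a type says, for each of the 15 nonempty sets of faces, whether those faces have total strength at least τ.

Use the shorter of two formats: a list of the t types with their glue numbers, or an array indexed by all quadruples of glue numbers. A gate moves the workspace along the table, one position per pass. In the array format it increments an index as it goes. Comparisons on parallel tracks take O(1) passes per entry. In O(n) passes, a gate can thus test whether a given type binds to given glues, or find the first type that does.

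**Arbiters.** Two rooms face each other across an aisle. On completion, each offers a strength-2 glue to the same aisle location. The *contested tile* placed there names the winner.

This name travels along the winner's face to both ends of the aisle. There it cooperates with each completed room to start that room's side exits. Each party that arrives thus obtains, on both sides, its own word marked *won* or *lost*. The winner does not wait for the loser.

**The gap gadget G.** Here a north party N and a south party S have facing rooms. Each fills only n−w double rows. This leaves a row of n/w empty square *slots* on each side of the aisle. A slot can act as a small room for words of length w.

If S has glue b ∈ [g], it fills slot 2b with its workspace. Party N fills slot 2b′ for every b′ such that its own glue and b′ together bind some type. Call these filled slots *teeth*.

A gate computes N's set of teeth in O(n) passes. The word carries the slot numbers, and broadcasting one glue number to them takes O(log g) passes. This is done at most t times for a list, and O(g³) times for an array.

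Two facing teeth cooperatively place a tile in the aisle. As in an arbiter, this starts both side exits of S's tooth. Its short word then travels along the lower slots to both ends. The room at each end is a *mouth*. A copy of N's word waits just north of each mouth, and an arriving short word starts a join with it. On contact, therefore, both mouths emit the information of both parties.

Without contact, G serves as a tunnel in either direction. A word entering a mouth, and knowing b, sends its workspace along the lower slots. It detours through the upper slots 2b−1, 2b and 2b+1. These are free, because teeth occupy only even slots and N has no tooth at 2b. A slot counter, compared with b and n/w, determines each turn one slot ahead. At the other mouth, the join with N's word restores the table.

### 7.2 Two rings

A committed block outputs the table and the appropriate glue toward each neighbour. Call a side of a block *present* if such a word is complete there, and *absent* if that neighbour is uncommitted. An incomplete word stalls in its first room.

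An incoming word passes through two concentric rings of the same design. A ring has a sector for each side and an arbiter at each corner. Number the corners 1 to 4.

Each side visits its two arbiters in increasing order. Whenever it loses, it waits at a join for the winner's *report*. After both corners, it has *finished*. It continues inward, and sends a report of everything it knows to each corner that it won.

There is no deadlock. If a side waits forever at corner c, the winner of c waits forever at a higher-numbered corner, and this cannot continue. This is Dijkstra's resource-ordering argument.

To draw a ring, put arbiter c at depth 2c and its joins at depth 2c+1. Each side's cable moves inward within its sector. The two cables leaving an arbiter bound an empty strip, and the one report sent at that corner runs in this strip. No two active cables cross. The midline of a sector is crossed only by cables carrying that side's word.

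In the outer ring, reports contain glues. After finishing it, a side guesses a quadruple of glue numbers, its *preference*. The preference is *certified* if it is a type that binds to the glues this side has learned. The side's *record* consists of its own glue, its preference, and the certification bit. In the inner ring, reports contain records and corner results.

Call a set K of sides *sufficient* if it contains a certified preference or its glues bind some type. For such K, let ch(K) be the first preference, in a fixed order of sides, that is certified or binds to the glues of K. If there is none, let ch(K) be the first type that binds. Sufficiency is monotone, and ch(K) can always legally attach.

Let K_i be the set of sides whose records i holds on finishing the inner ring. The relation j ∈ K_i is a partial order in which adjacent sides are comparable. Call i a *leader* if K_i = {i}, and let D be the set of leaders.

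Leaders are never adjacent. The centre of the block contains two overlaid copies of one layout, a quarter turn apart. Every side knows a leader, so all sides use the same copy. We describe the copy for D ⊆ {N,S}.

We need two facts about a non-leader i.

- **D ⊆ K_i.** The set K_i contains W or E, and that side has lost to every leader.
- **If K_i omits the side opposite i, then i ∈ {W,E} and K_i = D ∪ {i}.** A non-leader among N and S knows a leader, which must be its opposite. So suppose i = W. Any non-leader among N and S that precedes W must have lost to E, which would put E in K_W.

### 7.3 The centre

Along the horizontal axis place an arbiter A, the gadget G, an arbiter B, and an arbiter Z:

```
                 N

  W      A       G       B      Z     E

                 S
```

Each of A and B includes a join on either side. N's cables to A, G and B run in the upper half and enter from the north. S's cables run in the lower half and enter from the south.

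A leader N follows rules 1–4. The rules and routes for S are obtained by a half turn, which exchanges A and B. In rules 1–5, all routes to E pass north of Z. The pattern of claiming one's own arbiter before testing the other's is borrowed from Dekker's mutual exclusion algorithm.

1. N goes to A. If it loses, it stops.
2. If it wins, it leaves a copy of its word at both joins of A. From A's east exit, it continues to B if {N} is sufficient, and to G otherwise.
3. If N wins B, it decides on ch({N}). Its east exit leads to E and S. Its west exit leads to W, passing north of G and south of A.
4. If N loses B, its exits meet S's copies at the joins of B, and both compute ch({N,S}). The east join leads to E. If {S} is insufficient, the west join leads to W by the route of rule 3.
5. If the leaders make contact in G, both mouths compute ch({N,S}). They lead to W, passing south of A, and to E, passing north of B.

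In rule 4, if {S} is sufficient, then S goes on to A, loses there, and supplies the output to W.

A non-leader i does nothing if K_i \ {i} is sufficient. Otherwise it follows rule 6 or 7.

6. Suppose K_i contains the side opposite i. If K_i is sufficient, i decides on ch(K_i). At most one side is missing from K_i, and it is adjacent to i. The output goes to it along the rim of the centre.

7. Suppose K_i omits the opposite side. Then i goes to Z. Side E goes directly. Side W uses the following *passage*:
   - south of A, G and B if D = {N};
   - north of them if D = {S};
   - south of A, through G, and north of B if D = {N,S}.

   The winner i decides on ch(K_i) if K_i is sufficient. Otherwise its word waits at a join J for the loser's word. That join decides on ch(D ∪ {W,E}) if this set is sufficient.

Place J north of Z if D = {S}, and south of Z otherwise. Only the exits of Z on that side are used. A decision at Z or J sends an output to the member of {N,S} \ D, if there is one, staying outside the passage. A deciding winner also sends a branch around J toward the opposite side. A branch toward W follows the passage backward.

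Finally, an output toward side i runs outward along the midline of sector i. It presents the table and the appropriate glue of the chosen type.

All this is a fixed finite drawing. It fits in a constant-size grid of rooms, so the scale is O(n).

### 7.4 Correctness

There are three kinds of decision.

- **(D1)** One sufficient leader wins both A and B.
- **(D2)** Both N and S are leaders, N wins A, S wins B, and {N,S} is sufficient.
- **(D3)** D is insufficient, and the conditions for a decision in rule 6 or 7 hold.

A *certificate* for a decision on K consists of the rows displaying the records of K and the contested tiles at their inner corners. It also includes the contested tiles of A and B in (D1) and (D2), and that of Z for rule 7. No output starts before its certificate is present.

**Lemma 6.** Two certificates that agree wherever they overlap describe the same decision.

*Proof.* Each certificate's set of sides is closed under taking predecessors. Their corner results therefore combine into one partial order: a cycle would lie entirely within one certificate. Since leaders are not adjacent, both certificates use the same copy of the centre.

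The tiles at A and B distinguish (D2) and the two cases of (D1). A certificate of kind (D3) includes every leader and shows that D is insufficient, so it excludes the other kinds.

Among non-leaders, only W and E can be incomparable. Break this tie using Z, or arbitrarily if neither certificate specifies Z. Add the non-leaders to D in the resulting order. By the two facts in Section 7.2, rules 6 and 7 decide precisely on the first sufficient set in this chain. That set is unique. ∎

Define R to be ch(K) on blocks containing a certificate for K. Lemma 6 makes this a valid representation.

Seed blocks are completely filled with special types, bonded with strength 2 within and between these blocks. Each displays its represented type and exposes output words toward non-seed blocks. Extend R to these blocks.

**Lemma 7.** Suppose no tile can attach inside a given non-seed block.

- (a) If the glues of its present sides bind some type, it is committed.
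- (b) If it is committed, its output is complete on every absent side.

*Proof.* We first check the routes. Only N's cables can obstruct a route north of A, G or B, and only S's can obstruct a route south of them. A route that passes G runs between G and any cable connecting A and B.

- In rule 3, N visits A and B, while S visits at most B. The route north of G and south of A is free.
- In rule 4, the west output is used only if S continues to G. The same route is free.
- In rules 5–7, N visits at most A and G, while S visits at most B and G. A non-leader among N and S visits none of them. The routes in rule 5 and the relevant passage are free. The tunnel is used only when D = {N,S} is insufficient, so there is no contact.

The cases for S are symmetric. If D is sufficient, non-leaders start no cables in the centre. Other cables cross the rim only where their own side enters.

It follows that nothing collides before outputs start. Moreover, an output branch toward side i can meet only cables carrying i's word. If i is absent, that branch is unobstructed. A collision on another branch occurs after the two have separated and does not affect it.

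For (a), suppose the block is uncommitted. No output has started, so every present side finishes both rings.

- If some leader is sufficient, say N, then either S has won both arbiters, or N wins A and reaches B. This gives (D1) or (D2).
- If no leader is sufficient but D is, both leaders win their own arbiters and make contact in G. This gives (D2).
- If D is insufficient, the chain in Lemma 6 ends at the sufficient set of all present sides. This gives (D3).

Each case is a contradiction.

For (b), the same case analysis shows that the outputs of some decision start. By Lemma 6, it is the certified decision. The rules provide a branch toward every side outside its set K, and those toward absent sides are unobstructed. ∎

We can now apply Lemma 2. Growth in a non-seed block begins only at a committed neighbour's output, and ch(K) can legally attach. This gives (C1).

In a terminal assembly, Lemma 7(b) makes all committed neighbours of an uncommitted block present there. Lemma 7(a) then gives (C2).

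Only committed blocks offer glues across block boundaries. Deleting the contents of all uncommitted blocks therefore preserves producibility, which gives (C4).

For (C3), suppose s is to attach at an empty block. Complete its committed neighbours' outputs, using Lemma 7(b). The present sides form either a consecutive run around the square or an opposite pair.

- For a consecutive run, let the sides finish the outer ring in order along the run. The last side learns all the glues. Let it prefer s, which is then certified. Let it alone proceed through the inner ring and both arbiters. The block commits to s by (D1).
- For an opposite pair, let both sides prefer s, finish the rings, and win their own arbiters. The block commits to s by (D2).

In either case the result is bare. This proves the planar upper bound and completes the proof of Theorem 1. ∎
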